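# Microcanonical Boundary Conditions in Gravity Beyond Ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microcanonical boundary conditions fix the spatial metric of a wall together with the Brown-York energy and momentum densities. They were recently shown not to be elliptic in Euclidean gravity. That test is insensitive to the curvature of the wall, and it leaves open whether the graviton has a propagator. We study this question on static backgrounds with $\Lambda\le0$, in any dimension $D\ge4$, when the wall is convex in the optical metric. No spatial symmetry is assumed. We prove that the space of zero modes is finite-dimensional modulo gauge if and only if the static potential is unique up to scale. In that case the linearized problem obeys the Fredholm alternative and the propagator exists. The criterion holds whenever there is a horizon. When it fails, as for hot flat space, there is an infinite-dimensional family of exact saddles with identical boundary data. For a Schwarzschild(-AdS) black hole in a round cavity we show that every zero mode is pure gauge, unless the wall lies on the photon sphere.

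## 1 Introduction

Placing a gravitating system in a cavity is a standard way to define its thermodynamic ensembles. In the microcanonical ensemble of Brown and York [1], one fixes the spatial geometry of the wall and its energy and momentum densities, and the lapse and shift fluctuate. To use this path integral beyond leading order, one must be able to invert the linearized Einstein operator.

The usual sufficient condition is ellipticity. It holds for the conformal boundary condition and its generalizations, and fails for the Dirichlet condition [2,3,4]. Draper, Karydas and Zhang [5] showed that it also fails for the microcanonical condition. On a flat half-space they found zero modes of arbitrarily high frequency, generated by diffeomorphisms that move the wall, and noted that such modes may obstruct perturbation theory.

Lower-order terms can decide the fate of a non-elliptic problem. The Dirichlet problem is known to behave better when the extrinsic curvature satisfies a definiteness condition [3,6], and we borrow this idea. For microcanonical data, the positive results known to us concern time-independent fluctuations. The data then reduce to Bartnik data, which are elliptic for static and stationary metrics [7,8]; see [9] for local existence results. Marolf and Santos [10] studied the stability of a related ensemble, also for time-independent metrics. The modes of [5] oscillate rapidly in time, so they lie outside all of these results.

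Here we treat arbitrary time dependence on a curved wall. In section 2 we state the main result: for an optically convex wall, the zero modes are finite in number exactly when the static potential is unique, and the propagator then exists. In section 3 we prove it. The high-frequency limit is governed by one quadratic form on the wall, whose sign follows from a Reilly-type identity. In section 4 we find all zero modes of a Schwarzschild(-AdS) black hole in a round cavity of any radius. That example shows that strict convexity cannot be relaxed to weak convexity.

Appendix A derives the boundary variations and constraints. Appendix B treats the harmonics not covered in section 4.

## 2 Microcanonical boundary conditions on a curved wall

We use indices $M,N$ in the bulk, $\mu,\nu$ on a time slice, $i,j$ on the boundary and $a,b$ on its spatial sections. We set $d=D-2$, and a dot denotes $\partial_t$.

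The background $\mathcal M$ is a compact static solution of $R_{MN}=\lambda g_{MN}$, with $\lambda=2\Lambda/d\le0$:
$$ds^2=N^2dt^2+\gamma_{\mu\nu}dx^\mu dx^\nu .\tag{1}$$
The time $t$ is periodic and the slice $\Sigma$ is connected. Its boundary consists of a connected wall $\mathcal B$ and a disjoint, possibly empty, horizon $\mathcal H$. The lapse vanishes only on $\mathcal H$, where the time circle closes off smoothly. It is a *static potential*, meaning a solution $v$ of
$$\nabla_\mu\nabla_\nu v=v\,(R^{(\gamma)}_{\mu\nu}-\lambda\gamma_{\mu\nu}),\qquad (\nabla^2+\lambda)v=0 .\tag{2}$$

The boundary $\partial\mathcal M=S^1\times\mathcal B$ has outward normal $n$, metric $\beta_{ij}$, connection $\mathcal D_i$ and extrinsic curvature $K_{ij}$. Its sections have metric $s_{ab}$, connection $D_a$ and unit normal $u=N^{-1}(\partial_t-V)$, where $V$ is the shift. Define
$$\tau_{ij}=K_{ij}-K\beta_{ij},\qquad k=s^{ab}K_{ab}=-\tau_{uu},\qquad j_a=\tau_{ua}.\tag{3}$$
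Up to constant factors, $k$ and $j_a$ are the Brown-York energy and momentum densities. In the background $V=j=0$.

We also write $\alpha=K_{uu}=\partial_n\ln N$ and
$$\Theta_{ab}=K_{ab}-\alpha s_{ab}.\tag{4}$$
The extrinsic curvature of $\mathcal B$ in the optical metric $\gamma/N^2$ is $\Theta/N$. We call the wall *optically convex* if $\Theta$ is positive definite. Since $k=\operatorname{tr}\Theta+d\,\alpha$, Eq. (2) then gives
$$\int_{\mathcal B}Nk=\int_{\mathcal B}N\operatorname{tr}\Theta+d\Big(\int_{\mathcal H}|\nabla N|-\lambda\int_\Sigma N\Big)>0 .\tag{5}$$

Let $\mathcal Eh$ be the linearization of $G_{MN}+\Lambda g_{MN}$. The problem we study is
$$\mathcal Eh=S,\qquad \Phi(h):=(\delta s_{ab},\,\delta k,\,\delta j_a)=\Phi ,\tag{6}$$
where $\nabla^MS_{MN}=0$. A *zero mode* is a smooth solution with $S=\Phi=0$. The conditions $\Phi(h)=0$ are those of [1,5]. They involve only the slicing of the boundary, so no orthogonality assumption on the bulk slices is needed.

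Let $\mathfrak g$ be the algebra of Killing fields of $s$ that preserve $k$. A *gauge mode* is a fluctuation $\mathcal L_\xi g$ such that $\xi=f(t)\partial_t+X(t)$ on the boundary, with $X(t)\in\mathfrak g$. When $\Theta$ is definite, Eq. (12) below shows that these are all the boundary-preserving diffeomorphisms that obey the boundary conditions.

The symmetry of the second variation of the Dirichlet action gives Green's identity,
$$(\mathcal Eh,h')-(\mathcal Eh',h)+\Omega(h,h')=0,\qquad 
\Omega(h,h')=\int_{\partial\mathcal M}\Big[\delta(\sqrt\beta\,\tau^{ij})\,\delta'\beta_{ij}-(\delta\leftrightarrow\delta')\Big],\tag{7}$$
where $(\cdot,\cdot)$ is the bulk $L^2$ pairing. If $\Phi(h')=0$, then $\Omega(h,h')$ depends on $h$ only through $\Phi(h)$. A necessary condition for solving (6) is therefore
$$(S,h')+\Omega(\Phi,h')=0\quad\text{for every zero mode }h'.\tag{8}$$
For gauge modes this expresses the balance of energy and of the charges of $\mathfrak g$.

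**Main result.** *Let $D\ge4$ and $\Lambda\le0$, and let the wall be optically convex. The following are equivalent:*

**(a)** *The space of zero modes is finite-dimensional modulo gauge.*

**(b)** *Every static potential that vanishes on $\mathcal H$ is a multiple of $N$.*

*Condition* **(b)** *holds whenever there is a horizon. If it holds, the problem (6) with smooth $S$ and $\Phi$ has a smooth solution if and only if (8) is satisfied. Modulo zero modes, the solution depends continuously on $(S,\Phi)$ in the $C^\infty$ topology.*

In particular, let $S$ and $S'$ be conserved sources orthogonal to the zero modes, and let $h_S$ solve (6) with $\Phi=0$. Then $(S',h_S)$ is a well-defined, symmetric and continuous bilinear form. This is the gauge-invariant graviton propagator.

## 3 Zero modes and the propagator

We use standard facts about elliptic boundary problems and pseudodifferential operators [11]. The norm $\|\cdot\|_m$ is the Sobolev norm on $\partial\mathcal M$. The norm $|\cdot|_m$ is that of $L^2(S^1;H^m(\mathcal B))$, which counts only spatial derivatives. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on the frequency.

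### 3.1 Reduction to the boundary

Let $\mathcal S$ be the space of smooth solutions of $\mathcal Eh=0$. Each obeys the linearized energy and momentum constraints (see Appendix A),
$$D_a(N\Theta^{ab}\delta V_b)=N\big(\delta\dot k+\tfrac12\Theta^{ab}\delta\dot s_{ab}\big)-D_a(N^2\delta j^a),\tag{9}$$
$$D_b(N\delta\tau^b{}_a)+N\Theta_a{}^bD_b(\delta N/N)=(\text{terms in }\Phi\text{ and its first derivatives}).\tag{10}$$

We first separate the gravitons from the diffeomorphisms. Let $T_M(h)=\nabla^Nh_{MN}-\frac12\partial_Mh$, and consider
$$(\nabla^2+\lambda)\xi=T(h),\qquad (\mathcal L_\xi g)_{nM}=h_{nM}\ \text{ on }\partial\mathcal M .$$
For decaying modes with boundary momentum $p$, the boundary symbol is $\xi\mapsto(2|p|\xi_n,\ |p|\xi_i+ip_i\xi_n)$. This is invertible, so the problem is elliptic. Hence, after imposing finitely many linear conditions on $h\in\mathcal S$, we can write
$$h=\psi+\mathcal L_\xi g,\qquad T(\psi)=0,\qquad \psi_{nM}|_{\partial\mathcal M}=0 .$$

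The field $\psi$ solves $\nabla^2\psi_{MN}+2R_{MKNL}\psi^{KL}=0$. With finitely many more conditions, it is orthogonal to the Dirichlet kernel of this operator. It is then determined continuously by its boundary value $\psi_{ij}$. We denote by $\mathcal S_0$ the space of solutions admitting such a decomposition. It has finite codimension in $\mathcal S$.

Let $P=(1-\mathcal D^2)^{1/2}$, and let $O_r$ stand for a time-independent pseudodifferential operator of order $r$ applied to $\psi_{ij}$. The Dirichlet-to-Neumann map of a Laplace-type operator has principal symbol $|p|$, so $\nabla_n\psi=P\psi+O_0$. Inserting this into $T(\psi)=0$ and into the variation of $K_{ij}$, we find
$$\psi^i{}_i=O_{-1},\qquad \mathcal D^i\psi_{ij}=O_0,\qquad \delta\tau_{ij}[\psi]=\tfrac12(P\psi)_{ij}+O_0 .\tag{11}$$

On the boundary write $\xi=\zeta n+f\partial_t+X$, with $X$ tangent to $\mathcal B$, and set $z=\dot\zeta/N$. Then
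$$\delta s_{ab}=\psi_{ab}+2K_{ab}\zeta+2D_{(a}X_{b)},\tag{12a}$$
$$\delta k=\delta k[\psi]-D^2\zeta+c\,\zeta+X\cdot Dk,\tag{12b}$$
$$\delta j_a=\delta j_a[\psi]-D_az-N\Theta_{ab}D^bf,\tag{12c}$$
$$\delta N/N=\tfrac12\psi_{uu}+\alpha\zeta+X\cdot D\ln N+\dot f,\qquad 
\delta V_a=N\psi_{ua}+N^2D_af+\dot X_a ,\tag{12d}$$
where $c$ is a smooth function on $\mathcal B$.

Our unknowns are $U=(\psi_{ij},\zeta,f,X)$. By subtracting a gauge mode, we normalize them so that $\int_{\mathcal B}f=0$ and $X\perp\mathfrak g$ at each time. We set
$$\|U\|_{(m)}=\|\psi\|_m+\|(\zeta,f,X)\|_{m+1}.$$

### 3.2 Fixed frequency

Assume that $\Theta$ is definite. Consider the first two equations in (11), together with (12a)–(12c) and (9), as an overdetermined system for $U$ with the weights of $\|U\|_{(m)}$. At a purely spatial momentum $q\neq0$, its principal symbol gives the equations
$$\psi^i{}_i=0,\qquad q^a\psi_{aj}=0,\qquad \psi_{ab}+2iq_{(a}X_{b)}=0,$$
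$$2|q|\zeta=\psi_{uu},\qquad \psi_{ua}=0,\qquad \Theta^{ab}q_a(\psi_{ub}+iNq_bf)=0 .$$
The second and third equations give $X=\psi_{ab}=0$. The others then give $\psi=\zeta=f=0$.

At every momentum that is not purely spatial, the symbol of $\partial_t$ is injective. Adjoining the map $U\mapsto\dot U$ therefore gives a system whose symbol is injective everywhere. It has a left parametrix, so
$$\|U\|_{(m)}\lesssim\|\dot U\|_{(m-1)}+\|U\|_{(m-1)}+\|\Phi\|_m .\tag{13}$$
The same parametrix shows that a distributional solution proportional to $e^{i\omega t}$ is smooth if the data are smooth.

Each frequency thus behaves like an elliptic problem. It remains to control the limit $|\omega|\to\infty$, which is where the modes of [5] live.

### 3.3 High frequency

We claim that under condition **(b)**, every normalized $U\propto e^{i\omega t}$ with $|\omega|$ sufficiently large satisfies
$$\|\psi\|_{1/2}+\|\zeta\|_1+|X|_1+|f|_1\lesssim\eta,\qquad \eta:=\|\Phi\|_1 .\tag{14}$$

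We begin with $\zeta$ and $X$. The first two relations in (11) give
$$|\dot\psi_{uj}|_{-1}+|s^{ab}\dot\psi_{ab}|_{-1}\lesssim|\psi|_0 .$$
Operators of order zero are bounded in $|\cdot|_1$, because their commutators with spatial derivatives have order zero. By duality they are also bounded in $|\cdot|_{-1}$. We can write $P=A^i\mathcal D_i+A'$ with $A^i$ and $A'$ of order zero. The last relation in (11) therefore gives
$$|\delta k[\psi]|_{-1}+|\delta j[\psi]|_{-1}\lesssim|\psi|_0 .\tag{15}$$
The time derivative of the trace of (12a) reads
$$D\cdot\dot X+Nkz=\varrho,\qquad |\varrho|_{-1}\lesssim|\psi|_0+\eta .\tag{16}$$

Eqs. (12c) and (15) control $z$ in $L^2$ up to a constant on $\mathcal B$. On a flat wall this undetermined constant is the mode of [5]. Here it is fixed by the integral of (16), because of (5). Hence
$$|\omega|\,|\zeta|_0\lesssim|z|_0\lesssim|\psi|_0+|f|_0+\eta .$$

For $X\perp\mathfrak g$, Korn's inequality and compactness give $|X|_1\lesssim|\mathcal L_Xs|_0+|X\cdot Dk|_{-2}$. By (12a), (12b) and (15), this is $\lesssim|\psi|_0+|\zeta|_0+\eta$. Eq. (12b) then bounds $|D^2\zeta|_{-1}$ by the same quantity. Altogether, for $|\omega|\ge1$,
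$$e:=|\psi|_0+\|\zeta\|_1+|X|_1+\eta\ \lesssim\ |\psi|_0+|f|_0+\eta .\tag{17}$$

Next we derive an energy inequality. Let $\langle\cdot,\cdot\rangle$ be the Hermitian product with measure $dt\,d^dx\sqrt s$. We pair the stress variation of the full fluctuation $h$ with $\psi$,
$$\Pi=\operatorname{Re}\Big[-\tfrac12\langle N\delta k,\psi_{uu}\rangle+\langle N\delta j^a,\psi_{ua}\rangle+\tfrac12\langle N\delta\tau^a{}_b,\psi^b{}_a\rangle\Big],\tag{18}$$
and evaluate $\Pi$ in two ways.

For the first evaluation we split the stress variation into its four parts:

- By (11), $\psi$ contributes $\frac14\langle NP\psi,\psi\rangle+O(e^2)$.
- The part due to $\zeta$ is $-\mathcal D_i\mathcal D_j\zeta+\beta_{ij}\mathcal D^2\zeta$, plus undifferentiated terms. After one integration by parts, (11) shows that it contributes $O(e^2)$.
- The part due to $X$ is a spatial Lie derivative of the background, and contributes $O(e^2)$.
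- The part due to $f$ appears only in $\delta j$, and contributes $O(e|f|_1)$.

Thus
$$\Pi=\tfrac14\langle NP\psi,\psi\rangle+O(e^2+e|f|_1).\tag{19}$$

For the second evaluation, note that the first two terms in (18) are $O(e^2)$. In the third we eliminate $\psi_{ab}$ using (12a). Since $\|\delta\tau^a{}_b\|_{-1}\lesssim e$, the terms containing $\delta s$ and $\zeta$ are $O(e^2)$. The tensor $s_{ac}\delta\tau^c{}_b$ is symmetric up to terms proportional to $\delta s$. Integrating by parts and using (10), we get
$$\Pi=-\operatorname{Re}\langle N\Theta\,D(\delta N/N),X\rangle+O(e^2).$$
Every term of $\delta N/N$ except $\dot f$ contributes $O(e^2)$, as one sees by moving the derivative onto $N\Theta X$. The $\dot f$ term gives
$$\operatorname{Re}\langle N\Theta Df,\dot X\rangle=\operatorname{Re}\langle N\Theta Df,\ \delta V-N\psi_u-N^2Df\rangle .$$
By (9), the term containing $\delta V$ is $O(\eta|f|_0)$. Comparing with (19), we obtain
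$$\tfrac14\langle NP\psi,\psi\rangle+\langle N^3\Theta Df,Df\rangle=O(e^2+e|f|_1).\tag{20}$$

Optical convexity makes both terms on the left positive. We now use (17) and the bound $\|\psi\|^2_{1/2}\gtrsim|\omega||\psi|_0^2$. For large $|\omega|$ we find
$$\|\psi\|_{1/2}+|f|_1\lesssim|f|_0+\eta .\tag{21}$$
To prove (14), it is enough to show that $|f|_0\lesssim\eta$.

Suppose this fails. Then there is a sequence with $|\omega_n|\to\infty$, $|f_n|_0=1$ and $\eta_n\to0$. Remove the factors $e^{i\omega_nt}$. By (21), $|\psi_n|_0\to0$. Along a subsequence, $z_n$ converges weakly in $L^2(\mathcal B)$ to some $z$. Also $f_n$ converges weakly in $H^1(\mathcal B)$, and strongly in $L^2(\mathcal B)$, to a nonzero function $f$ of mean zero. The limits of (12c) and of the integral of (16) are
$$Dz=-N\Theta Df,\qquad \int_{\mathcal B}Nkz=0 .\tag{22}$$
In particular, $z$ is a nonzero element of $H^1(\mathcal B)$.

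Now pair (9) with the fixed function $f$. This gives $\langle\delta V_n,N\Theta Df\rangle\to0$. We have no uniform bound on $\dot X_n$, but by (22) only its divergence enters:
$$\langle\dot X_n,N\Theta Df\rangle=\langle D\cdot\dot X_n,z\rangle=\langle\varrho_n-Nkz_n,z\rangle\longrightarrow-\langle Nkz,z\rangle .$$
The other two terms of $\delta V_n$ contribute $\langle N^3\Theta Df,Df\rangle$ in the limit. Therefore
$$\mathcal Q(z):=\int_{\mathcal B}N\Big[(\Theta^{-1})^{ab}D_az\,D_b\bar z-k|z|^2\Big]=0 .\tag{23}$$

### 3.4 Positivity of the limiting form

We now show that under **(b)**, $\mathcal Q(z)>0$ for every nonzero $z$ with $\int Nkz=0$. This contradicts (23) and proves (14).

The inequality is a static version of Colesanti's inequality. We follow the method of Kolesnikov and Milman [12], with the weighted Reilly formula of Li and Xia [13]; see also [14]. We include the derivation because we need the equality case in the presence of a horizon.

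It suffices to take $z$ real. Suppose first that $z$ is smooth and $\int_{\mathcal B}Nz=0$. Solve
$$(\nabla^2+\lambda)v=0\ \text{ on }\Sigma,\qquad v|_{\mathcal H}=0,\qquad (\partial_nv-\alpha v)|_{\mathcal B}=z .$$
The homogeneous problem is solved by $N$. Since $N$ is positive in the interior, it is the ground state and spans the kernel. The condition $\int Nz=0$ therefore guarantees a solution.

Define
$$A_{\mu\nu}=\nabla_\mu\nabla_\nu v-v(R^{(\gamma)}_{\mu\nu}-\lambda\gamma_{\mu\nu}),\qquad Y=N\nabla v-v\nabla N .$$
The tensor $A$ is traceless and divergence-free, because $R^{(\gamma)}=2\Lambda$. Moreover $NA_{\mu\nu}=\nabla_{(\mu}Y_{\nu)}$, and $Y=0$ on $\mathcal H$. Hence
$$\int_\Sigma N|A|^2=\int_{\mathcal B}A(n,Y).$$
On the wall, with $\phi=v/N$,
$$Y=N^2D\phi+Nz\,n,\qquad A_{na}=D_az-N\Theta_{ab}D^b\phi,\qquad A_{nn}=-N^{-1}D\cdot(N^2D\phi)-kz .$$
Substituting, integrating by parts and completing the square gives
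$$\mathcal Q(z)=\int_\Sigma N|A|^2+\int_{\mathcal B}N(\Theta^{-1})^{ab}A_{na}A_{nb}\ \ge0 .\tag{24}$$

By density, $\mathcal Q\ge0$ for all $z\in H^1$ with $\int Nz=0$. If equality holds, then $z$ is a minimizer, so it solves an elliptic equation and is smooth. Eq. (24) then gives $A=0$, which says that $v$ is a static potential. By **(b)**, $v\propto N$, and so $z=0$.

Now let $\int Nkz=0$, and choose the constant $z_0$ so that $\int N(z-z_0)=0$. Then
$$\mathcal Q(z)=\mathcal Q(z-z_0)+z_0^2\int_{\mathcal B}Nk .$$
By (5), this is positive unless $z=0$. This completes the proof of (14).

We can now combine all frequencies. Iterating (13) at frequency $\omega$ gives, for integers $m\geq 0$,
$$\|U\|_{(m)}\lesssim(1+|\omega|)^{m+1}\|U\|_{(-1)}+\|\Phi\|_m .$$
We use (14) at large $|\omega|$ and sum the squares over frequencies. Every normalized $U$ then satisfies
$$\|U\|_{(m)}\lesssim\|\Phi\|_{m+2}+\|U\|_{(-1)} .\tag{25}$$
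This replaces the elliptic estimate, at the cost of extra derivatives of the data.

By Rellich's lemma, (25) implies that the map $U\mapsto\Phi$ has finite-dimensional kernel and closed range in $C^\infty$. If $U=0$, then $h$ is a gauge mode. Since $\mathcal S_0$ has finite codimension, we conclude that **(b)** implies **(a)**, and that $\Phi(\mathcal S)$ is closed.

### 3.5 Existence of solutions

We use the following result of Anderson and Witten [2,3]. Add the harmonic gauge-fixing term to $\mathcal E$, impose $T(h)=0$ on the boundary, and prescribe the *conformal data*, namely $\delta K$ and the traceless part of $\delta\beta_{ij}$. This boundary problem is elliptic and self-adjoint.

For a conserved source, the Bianchi identity gives $(\nabla^2+\lambda)T(h)=0$. Since $\lambda\le0$, it follows that $T(h)=0$ everywhere. Let $\mathcal N$ be the finite-dimensional kernel of the conformal problem. Then $\mathcal Eh=S$ can be solved with given conformal data exactly when (7) holds for all $h'\in\mathcal N$.

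At each boundary point, $\Omega$ is a symplectic form on the Cauchy data $(\delta\beta_{ij},\delta K_{ij})$. The conformal and microcanonical conditions each define a Lagrangian subspace. In either case, $\Omega$ identifies that subspace with the dual of the prescribed data.

Assume (8). We first remove $S$. An element of $\mathcal N$ with vanishing Cauchy data is a microcanonical zero mode, so it is orthogonal to $S$. The other solvability conditions from $\mathcal N$ can be met by a choice of smooth conformal data. Subtracting the resulting solution preserves (8), so we may take $S=0$.

Since $\Phi(\mathcal S)$ is closed, the Hahn-Banach theorem reduces the problem to showing that every distribution annihilating $\Phi(\mathcal S)$ also annihilates $\Phi$. Such a distribution is a set of Cauchy data $C$ that obeys the homogeneous microcanonical conditions and has $\Omega(h,C)=0$ for all $h\in\mathcal S$. Its Fourier components have the same properties, so we may assume that $C$ has a single frequency.

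Taking $h\in\mathcal N$ shows that the conformal data of $C$ satisfy their solvability conditions. The solution operator of an elliptic problem extends to distributional boundary data. It gives a harmonic-gauge solution $h_*$ with the same frequency and conformal data as $C$. This $h_*$ is a limit of smooth solutions, so $\Omega(h,h_*)=0$ for all $h\in\mathcal S$.

The difference between $C$ and the Cauchy data of $h_*$ has vanishing conformal data, and it annihilates all solvable conformal data. It is therefore the Cauchy data of an element of $\mathcal N$, which we absorb into $h_*$. Thus $C$ is the Cauchy data of a distributional zero mode.

Using a parametrix for the gauge problem, the reduction of section 3.1 applies to $h_*$ up to smooth errors. Section 3.2 then shows that $U$ is smooth, and hence so are $C$ and $h_*$. By (8), $C$ annihilates $\Phi$. This proves existence. Continuous dependence follows from the open mapping theorem.

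### 3.6 Horizons and additional static potentials

Suppose there is a horizon, and let $v$ be a static potential that vanishes on it. At a point of $\mathcal H$, the gradients of $v$ and $N$ are both normal to $\mathcal H$, and $\nabla N\ne0$. Some combination $v-c_0N$ therefore vanishes there together with its gradient. Along any curve, Eq. (2) is a linear ODE for $(v,\nabla v)$, so $v=c_0N$ everywhere. Thus a horizon implies **(b)**.

Suppose instead that **(b)** fails. Then there is no horizon, and there is a static potential $v$ independent of $N$. For any small periodic function $\epsilon(t)$, consider
$$ds^2=\tilde N^2dt^2+\gamma_{\mu\nu}dx^\mu dx^\nu,\qquad \tilde N=N+\epsilon(t)\,v .\tag{26}$$
The slices are totally geodesic, so
$$R_{\mu\nu}=R^{(\gamma)}_{\mu\nu}-\tilde N^{-1}\nabla_\mu\nabla_\nu\tilde N,\qquad R_{uu}=-\tilde N^{-1}\nabla^2\tilde N,\qquad R_{u\mu}=0 .$$
By (2), these metrics are exact solutions of the Einstein equations. They all have the same $s_{ab}$ and $k$, and they all have $j_a=0$.

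Their linearizations with $\epsilon=e^{i\omega t}$, $\omega\ne0$, are not gauge modes. If one were, $\delta V=0$ in (12d) would force $X=0$, and $v/N$ would be constant on $\mathcal B$. Since $\nabla\cdot(N^2\nabla(v/N))=0$, it would then be constant on $\Sigma$. We obtain a zero mode at every nonzero frequency, so **(a)** fails. This completes the proof of the main result.

Hot flat space and thermal AdS are examples of this case. In flat space, (26) is the familiar metric $(1+\vec\epsilon(t)\cdot\vec x)^2dt^2+d\vec x^{\,2}$ of a rigidly accelerated box. The microcanonical data do not detect the acceleration.

## 4 Schwarzschild black hole + round wall

We now consider
$$ds^2=N^2dt^2+d\rho^2+r^2d\Omega_d^2,\qquad r'=N,\qquad N^2=1-\frac{2M}{r^{d-1}}-\frac{\lambda r^2}{d+1},\tag{27}$$
with $M>0$. A prime denotes $\partial_\rho$, the horizon is at $\rho=0$, and the wall is at $r=R$.

Set $b=N/r$ and $\alpha=N'/N>0$. On a surface of constant $r$ we have $k=d\,b$ and $\Theta_{ab}=\theta s_{ab}$, where
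$$\theta=b-\alpha=\frac1{Nr}\Big(1-\frac{(d+1)M}{r^{d-1}}\Big).$$
This vanishes at the photon sphere $r=r_{\rm ph}$. We will show the following.

*If $R\ne r_{\rm ph}$, every zero mode is a gauge mode, and (6) is solvable whenever (8) holds. If $R=r_{\rm ph}$, there are infinitely many additional zero modes.*

### 4.1 Zero modes

The gauge modes form a closed subspace, by Korn's inequality. It is therefore enough to treat one frequency and one spherical harmonic at a time. Here we take a scalar harmonic $Y_\ell$ with $\ell\ge2$. The other harmonics are treated in Appendix B.

Define $w=\omega/N$ and
$$q^2=\frac{\ell(\ell+d-1)}{r^2},\qquad m^2=q^2-\frac d{r^2},\qquad H=q^2-k\theta=m^2+\frac{d(d+1)M}{r^{d+1}} .\tag{28}$$
We also set $Q=(d-1)(H-m^2)$ and $W=\alpha H+bQ$, both of which are positive. The background obeys $b'=-\theta b$ and $H'=-b(2H+Q)$.

A smooth diffeomorphism, which may move the wall, brings the mode to Regge-Wheeler form,
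$$h=2Y_\ell\,e^{i\omega t}\big(\nu N^2dt^2+\sigma N\,dt\,d\rho+\mu\,d\rho^2+\varphi\,r^2d\Omega_d^2\big).\tag{29}$$
The traceless angular Einstein equation is $\mu+\nu+(d-2)\varphi=0$ [15]. On a surface of constant $r$,
$$\delta k=p:=d(\varphi'-b\mu),\qquad \delta\alpha=\nu'-\alpha\mu-iw\sigma,\qquad \delta j_a=-\tfrac12\sigma D_aY_\ell .$$
The two Codazzi equations and the Gauss equation on that surface, followed by the Hamiltonian constraint on a time slice, are
$$q^2\sigma=2iw(p+d\,\theta\varphi),\tag{30a}$$
$$\delta\alpha=\theta\nu-\tfrac{d-1}{d}\,p-\tfrac i2w\sigma,\tag{30b}$$
$$\big[(d-1)m^2+d\,w^2\big]\varphi+q^2\nu=k\,\delta\alpha+\big[\alpha+(d-1)b\big]p,\tag{30c}$$
$$p'+(d+1)b\,p=(d-1)m^2\varphi+H\mu .\tag{30d}$$

Introduce
$$y=\frac{p+d\,\theta\varphi}{q^2},\qquad \Psi=\varphi-by=\frac{H\varphi-bp}{q^2},\qquad Z=\frac{Q\varphi+\alpha p}{H}.\tag{31}$$
Up to a radial factor, $\Psi$ is the Zerilli-Moncrief or Kodama-Ishibashi master variable [15,16].

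To impose the boundary conditions, we restore the diffeomorphism. The condition $\delta s=0$ gives $X=0$ and $\zeta=-\varphi/b$. The condition $\delta k=p+H\zeta=0$ then becomes
$$\Psi(R)=0 .\tag{32}$$
The microcanonical condition is thus a Dirichlet condition on the master variable. For the corresponding analysis of a Dirichlet wall, see [17].

The bulk equations give a first-order system for $(\Psi,Z)$. Eq. (30a) says that $\sigma=2iwy$. Eqs. (30b) and (30c) give
$$Z=\nu+(d-1)\varphi+d\,w^2\Psi/H .\tag{33}$$
Eq. (30b) and the traceless equation give
$$\big[\partial_\rho+2\alpha+(d-2)b\big]\big(\nu+(d-1)\varphi\big)=d\,\alpha\varphi-w^2y .$$
Combining these with (30d) and the identity $p=Hy-d\,\theta\Psi$, we find
$$\Psi'+(d-1)b\Psi=\frac pd,\qquad Z'+\big[2\alpha+(d-2)b\big]Z=d\,\alpha\varphi+\frac{d\,w^2W}{H^2}\Psi .\tag{34}$$

Inverting (31) gives $W\varphi=\alpha q^2\Psi+bHZ$ and $Wp=H^2Z-Qq^2\Psi$. Therefore
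$$(\partial_\rho+\Gamma)\operatorname{Re}(\Psi\bar Z)=\frac{H^2}{d\,W}|Z|^2+d\Big(\frac{\alpha^2q^2}{W}+\frac{w^2W}{H^2}\Big)|\Psi|^2,\tag{35}$$
where
$$\Gamma=2\alpha+(2d-3)b+\frac{Qq^2/d-d\,\alpha bH}{W}=\frac2\rho+O(\rho).$$
This is a first-order version of the $S$-deformation method [15].

At the horizon, $\Psi$ is bounded and $Z=O(1/\rho)$, while the integrating factor for (35) is $O(\rho^2)$. At the wall, $\Psi=0$. Both boundary terms vanish when we integrate (35), so $\Psi=Z=0$. The whole perturbation (29) then vanishes, and $\zeta=X=0$. The remaining boundary condition is
$$\theta\,D_af=0 .\tag{36}$$

For $R\ne r_{\rm ph}$, this leaves only gauge modes. For $R=r_{\rm ph}$, any function $f(t,x)$ is allowed. These modes change the slicing of the wall without moving it. Even if one chooses to regard them as gauge, they obstruct existence: at $\Theta=0$, Eq. (9) becomes a constraint on the prescribed data at every point.

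### 4.2 Existence inside the photon sphere

For $R>r_{\rm ph}$, existence follows from the main result. For $R<r_{\rm ph}$ we have $\theta<0$ and $k>0$. Sections 3.1 and 3.2 still apply, as do Eqs. (15)–(20).

Since $N$, $k$ and $\theta$ are constant on the wall, Eqs. (12c) and (16) give $|z+N\theta f|_0\lesssim|\psi|_0+\eta$. Eq. (9) gives $|D\cdot\delta V|_0\lesssim\eta$. Together with (12d) and (16), these imply
$$|(D^2+k\theta)f|_{-1}\lesssim|\psi|_0+\eta .$$
The operator on the left is invertible because $k\theta<0$. Thus $|f|_1\lesssim|\psi|_0+\eta$, and (20) gives $\|\psi\|_{1/2}\lesssim|\psi|_0+\eta$. This implies (14) at large $|\omega|$. Eq. (25) and section 3.5 then apply unchanged.

## 5 Discussion

The microcanonical problem is not elliptic, but this does not prevent the existence of a graviton propagator. For a black hole in an optically convex cavity, the curvature of the wall removes all zero modes of sufficiently high frequency. Infinitely many zero modes survive in such a cavity only when there is a second static potential, and there is then an infinite-dimensional family of exact saddles.

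The sign of $\Lambda$ entered the proof of the main result in two places: in Eq. (5), and in excluding Dirichlet zero modes of $\nabla^2+\lambda$ on vector fields. The result holds for $\Lambda>0$ if these two properties are assumed. The equivalence of **(a)** and **(b)** needs only the first.

We have not constructed the one-loop determinant, which also requires a choice of contour and control of the spectrum. Our results do not bear on the renormalization of boundary terms by matter, also studied in [5]. It would be interesting to extend the analysis to rotating backgrounds, and to determine whether the finite loss of derivatives in (25) allows a nonlinear existence theorem.

## Appendix A: Boundary variations and constraints

The boundary term in the variation of the Dirichlet action is proportional to
$$\tfrac12\sqrt\beta\,\tau^{ij}\delta\beta_{ij}=\sqrt s\,\big(-k\,\delta N+j_a\delta V^a+\tfrac12N\tau^{ab}\delta s_{ab}\big).$$
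This shows that the microcanonical conditions are Lagrangian for $\Omega$.

For any fluctuation,
$$\delta K_{ij}=\tfrac12(\nabla_nh_{ij}-\nabla_ih_{jn}-\nabla_jh_{in})+(\text{undifferentiated terms}).$$
If $h_{nM}=0$ on the boundary, the second and third terms are also algebraic in $h$. This gives the last relation in (11).

A normal displacement $\zeta$ produces
$$\delta\beta_{ij}=2\zeta K_{ij},\qquad \delta K_{ij}=-\mathcal D_i\mathcal D_j\zeta+\zeta(K_{il}K^l{}_j-R_{ninj}).$$
On a static background the last term has no $ta$ component, and $u^i\mathcal D_i\mathcal D_a\zeta=D_a(\dot\zeta/N)$.

A tangential vector $f\partial_t+X$ acts by Lie derivative. It gives
$$\delta V_a=N^2D_af+\dot X_a,\qquad \delta K_{ta}=\alpha N^2D_af+K_{ab}\dot X^b .$$
Hence $\delta j_a=N^{-1}(\delta K_{ta}-K_{ab}\delta V^b)=-N\Theta_{ab}D^bf$. The quantities $s_{ab}$, $k$ and $\tau^a{}_b$ change only by their spatial Lie derivatives along $X$. This establishes (12).

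The Codazzi equation is $\mathcal D_i\tau^{ij}=0$. We project it along $u$ and along $\mathcal B$, using $u^i\mathcal D_iu_a=-D_a\ln N$ and $\tau_{ab}=\Theta_{ab}-ks_{ab}$. Up to terms of second order in the fluctuation, the result is
$$N(\dot k-V\cdot Dk)+\tfrac12N\Theta^{ab}(\dot s_{ab}-2D_aV_b)=D_a(N^2j^a),$$
$$\partial_tj_a+D_b(N\tau^b{}_a)+kD_aN=0 .$$
On the background, the second equation reads $D_b(N\Theta^b{}_a)=ND_ak$. Linearizing both equations and using this relation gives (9) and (10).

## Appendix B: The remaining harmonics

Indices $A,B$ refer to the $(t,\rho)$ disc. We use the standard tensor and vector perturbation equations from [15].

*Tensor harmonics.* For $h_{ab}=r^2\chi\,\mathbb T_{ab}$, the field equation is
$$\nabla^A(r^d\nabla_A\chi)=\ell(\ell+d-1)r^{d-2}\chi .$$
The condition $\delta s=0$ sets $\chi=0$ at the wall. Multiplying by $\bar\chi$ and integrating gives $\chi=0$.

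*Vector harmonics.* After a diffeomorphism along $\mathbb V^a$, the only components are $h_{Aa}=r^2\mathcal A_A\mathbb V_a$. With $F_{AB}=2\partial_{[A}\mathcal A_{B]}$, the field equation is
$$\nabla^B(r^{d+2}F_{BA})=(\ell-1)(\ell+d)\,r^d\mathcal A_A .$$
Since $\delta j_a=\frac12r^2F_{nu}\mathbb V_a$, we have $F=0$ at the wall. Multiplying by $\bar{\mathcal A}^A$ and integrating gives $F=0$ everywhere.

For $\ell\ge2$ it also gives $\mathcal A=0$, and $\delta s=0$ forces the diffeomorphism to vanish at the wall. For $\ell=1$, $\mathcal A$ is exact on the disc and $\mathbb V\in\mathfrak g$. In both cases the mode is gauge.

*Scalar harmonics with $\ell=1$.* The form (29) can still be reached. Eq. (33) and the first equation in (34) hold, since their derivation did not use the traceless equation. There is a residual diffeomorphism
$$\xi=r^2\big(\chi\,D^aY_1\,\partial_a-Y_1\nabla^A\chi\,\partial_A\big),$$
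which shifts $q^2\Psi$ by $-H\chi$. The function $\Psi e^{i\omega t}$ is smooth on the disc, and $H>0$ because $M>0$. We can therefore set $\Psi=0$.

It follows in turn that $p$, $\varphi$, $y$, $\sigma$, $\mu$ and $\nu$ vanish. The mode is thus a diffeomorphism. At the wall, $\delta k=H\zeta=0$ and $\delta s=0$ give $\zeta=X=0$. We are again left with (36).

*Scalar harmonics with $\ell=0$.* By Birkhoff's theorem, the mode is locally a change of $M$ plus a diffeomorphism. The condition $\delta s=0$ fixes $R$. Since $k=d\,N(R)/R$, the condition $\delta k=0$ then fixes $M$.

Thus $h=\mathcal L_\xi g$ locally, away from the horizon. The pair $(\xi,\nabla\xi)$ obeys the Killing transport equation with a source built from $h$. Its coefficients are smooth on all of $\mathcal M$, and its integrability conditions extend to the horizon by continuity. Since $\mathcal M$ is simply connected, $\xi$ is globally defined and smooth, and we may average it over the sphere. At the wall $\zeta=0$ and $f=f(t)$, so the mode is gauge.
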